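\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\title[Integrability of twistorial generalized K\"ahler structures]
{A short proof of the integrability theorem for twistorial generalized
K\"ahler structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the Davidov--Mushkarov theorem that the almost
generalized K\"ahler structure on the twistor space of a surface with a
torsion-free connection is integrable exactly when the connection is flat.
The proof also covers connections with torsion.

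\vspace{0.1cm}\noindent 2020 {\it Mathematics Subject Classification}
53D18, 53C28.

\vspace{0.1cm}\noindent {\it Key words: generalized K\"ahler structures,
twistor spaces, flat connections}
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex structures were introduced by N. Hitchin \cite{Hit} and
studied systematically by M. Gualtieri \cite{Gu}. They are orthogonal complex
structures on the sum of the tangent and cotangent bundles which are
integrable with respect to the bracket of T. Courant \cite{Cou}. Complex and
symplectic manifolds give the two basic examples. A K\"ahler manifold carries
one structure of each kind, and the relation between them is the model for
the notion of a generalized K\"ahler structure.

J. Davidov and O. Mushkarov \cite{DM1,DM2} adapted to this setting the twistor
construction of M. Atiyah, N. Hitchin and I. Singer \cite{AHS}. In \cite{DM2}
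they associate with a surface $M$ a $6$-dimensional bundle $\cP$ of linear
generalized K\"ahler structures, and with a linear connection $\nabla$ on $M$
a pair $\cI,\cJ$ of generalized almost complex structures on $\cP$. Their main
theorem says that, for torsion-free $\nabla$, both structures are integrable
if and only if $\nabla$ is flat. It is obtained by computing the Nijenhuis
tensors on the various pairs of horizontal and vertical vectors and covectors.
We know of no other proof.

The aim of this note is to replace that computation by the differentiation of
a few explicit forms. The fibre of $\cP$ has two complex coordinates $z$ and
$w$, and the horizontal distribution is cut out by two $1$-forms
$\zeta=dz+\cdots$ and $\tau=dw+\cdots$. The eigenbundles of $\cI$ and $\cJ$
are immediately expressed through these forms. The differential $d\zeta$ is
given by the trace-free part of the curvature, and $d\tau$ by its trace. Both
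implications of the theorem are read off from this at once, and the torsion
never appears. In fact we show that, for {\it any} linear connection, $\cI$ is
integrable, while $\cJ$ is integrable if and only if the curvature vanishes.

The description of eigenbundles as subbundles $L(E,\sigma)$ and the
integrability criterion for them (Lemma~\ref{criterion}) are due to Gualtieri
\cite{Gu}; we include the short proof. R. Pantilie \cite{Pan} used this
description to construct generalized complex structures on bundles with
symplectic fibres and curvature of type $(1,1)$, and our argument for $\cI$
rests on the same mechanism. Differential forms, in the guise of pure spinors,
were applied to the generalized twistor spaces of hyperk\"ahler manifolds by
A. Bredthauer \cite{Br} and by R. Glover and J. Sawon \cite{GS}. As in
\cite{DM1,DM2}, we work in a frame which is parallel at one point. From
\cite{DM2} we take only the construction itself.

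\section{Generalized complex and K\"ahler structures}

For a real vector space $V$, equip $V\oplus V^*$ with the metric
$\langle X+\xi,Y+\eta\rangle=\frac12(\xi(Y)+\eta(X))$. A {\it generalized
complex structure} on $V$ is a skew-symmetric endomorphism $K$ of
$V\oplus V^*$ with $K^2=-Id$. Passing to the $i$-eigenspace $L_K$ identifies
these structures with the maximal isotropic subspaces $L$ of
$(V\oplus V^*)^{\C}$ such that $L\cap\bar L=0$. Two commuting structures $I,J$
form a {\it generalized K\"ahler structure} if $\langle IA,JA\rangle>0$ for all
$A\neq0$.

A subspace $E\subset V^{\C}$ and a complex $2$-form $\sigma$ determine the
maximal isotropic subspace
$$
L(E,\sigma)=\{X+\xi:\ X\in E,\ \ \xi(Y)=\sigma(X,Y)\text{ for all }Y\in E\}.
$$
For a direct sum of two vector spaces we clearly have
\begin{equation}\label{sum}
L(E_1,\sigma_1)\oplus L(E_2,\sigma_2)=L(E_1\oplus E_2,\sigma_1+\sigma_2).
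\end{equation}

\smallskip
\noindent{\bf Example 1} (\cite{Gu,Hit}). A complex structure $k$ on $V$
induces the generalized complex structure $X+\xi\mapsto kX-\xi\circ k$, with
$i$-eigenspace $L(V^{1,0},0)$. A symplectic form $\omega$ induces the structure
$X+\imath_Y\omega\mapsto -Y+\imath_X\omega$, with $i$-eigenspace
$L(V^{\C},-i\omega)$.

\smallskip
\noindent{\bf Example 2}. Let $\dim V=2$. Take dual bases $e_1,e_2$ and
$\eta_1,\eta_2$, and put $\nu=\eta_1\wedge\eta_2$. Let $L$ be the
$i$-eigenspace of a generalized complex structure. If $L$ contains no non-zero
$1$-form, it is the graph of a $2$-form $w\nu$. Otherwise, since $L$ has no
non-zero real elements, the $1$-forms in $L$ are the multiples of a single form
$\theta=\eta_1+z\eta_2$, and isotropy forces $L=\ker\theta\oplus\C\theta$. Thus
the generalized complex structures on $V$ make up two families $I(z)$ and
$J(w)$, where $z,w\in\C\setminus\R$ and
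\begin{equation}\label{plane}
\begin{aligned}
L_{I(z)}&=L(\ker\theta,0)=\operatorname{span}\{\eta_1+z\eta_2,\ e_2-ze_1\},\\
L_{J(w)}&=L(V^{\C},w\nu)=\operatorname{span}\{e_1+w\eta_2,\ e_2-w\eta_1\}.
\end{aligned}
\end{equation}
The real and imaginary parts of the spanning vectors form bases whose
determinants relative to $e_1,e_2,\eta_1,\eta_2$ are $(\operatorname{Im}z)^2$
and $-(\operatorname{Im}w)^2$. So the two families are the manifolds $G^+(V)$
and $G^-(V)$ of structures which induce, respectively, the orientation of
$e_1,e_2,\eta_1,\eta_2$ and the opposite one. The generalized K\"ahler pairs
form a subset $P(V)$ of $G^+(V)\times G^-(V)$, defined by the open condition
that $\langle IA,JA\rangle$ be positive definite. (Commutativity is automatic,
since $e_2-ze_1-w\theta$ and $e_2-ze_1-\bar w\theta$, with their conjugates, are
a common eigenbasis.) This subset is not empty, for it contains the pair
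$(I(-i),J(-i))$ of the Euclidean plane.

\smallskip

Keep $\dim V=2$. A tangent vector to $G^{\pm}(V)$ at $K$ is a skew-symmetric
endomorphism $U$ which anti-commutes with $K$. The standard K\"ahler structure
of $G^{\pm}(V)$ has complex structure $\cK U=K\circ U$, metric
$h(U,U')=\frac12\operatorname{Trace}(U\circ U')$ and K\"ahler form
$\omega_{\pm}(U,U')=h(\cK U,U')$. Being area forms, $\omega_\pm$ can be written
as
\begin{equation}\label{area}
\omega_+=if_+(z)\,dz\wedge d\bar z,\qquad \omega_-=if_-(w)\,dw\wedge d\bar w
\end{equation}
with real, nowhere vanishing functions $f_\pm$. These functions do not depend
on $V$ or on its basis, because the matrices of $I(z)$ and $J(w)$ do not. Their
explicit form will not be needed.

\begin{lemma}\label{type}
The $(1,0)$-vectors of $\cK$ form the subbundle $\ker dz$ on $G^+(V)$ and the
subbundle $\ker dw$ on $G^-(V)$.
\end{lemma}

\begin{proof}
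Let $(u,K,A)$ stand for $(z,I(z),\eta_1+z\eta_2)$ or for
$(w,J(w),e_1+w\eta_2)$. Differentiating $KA=iA$ along a tangent vector $U$, we
get $UA=du(U)B$, where $B=(i-K)\eta_2$. Here $B\ne0$ since $\eta_2$ is real, and
$KB=-iB$. Hence $du(\cK U)B=KUA=-i\,du(U)B$, so $du$ is of type $(0,1)$.
\end{proof}

On a manifold $N$, a smooth field $K$ of generalized complex structures on the
tangent spaces is called a {\it generalized almost complex structure}. It is
{\it integrable} if the sections of $L_K$ are closed under the Courant bracket
$$
[X+\xi,Y+\eta]=[X,Y]+\cL_X\eta-\cL_Y\xi-\tfrac12d(\eta(X)-\xi(Y)).
$$
We shall test this by the following pointwise form of
\cite[Proposition 4.19]{Gu}.

\begin{lemma}\label{criterion}
Let $E\subset T^{\C}N$ be the common kernel of pointwise independent complex
$1$-forms $\alpha_1,\dots,\alpha_k$, let $\sigma$ be a complex $2$-form, and let
$x\in N$. The Courant brackets of all sections of $L=L(E,\sigma)$ lie in $L$ at
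$x$ if and only if $d\alpha_1,\dots,d\alpha_k$ and $d\sigma$ restrict to zero
on $E_x$.
\end{lemma}

\begin{proof}
Let $X+\xi$ and $Y+\eta$ be sections of $L$; their vector parts $X,Y$ are
arbitrary sections of $E$. The vector part of the bracket is $[X,Y]$, and
$\alpha_j([X,Y])=-d\alpha_j(X,Y)$. So the vector part always lies in $E_x$
exactly when all $d\alpha_j$ vanish on $E_x$. Assume this, and let $Z$ be a
third section of $E$. Then $[X,Z]$ and $[Y,Z]$ lie in $E$ at $x$. Since
$\xi=\imath_X\sigma$ and $\eta=\imath_Y\sigma$ on $E$, the form part of the
bracket takes on $Z_x$ the value
\begin{multline*}
X\sigma(Y,Z)-\sigma(Y,[X,Z])-Y\sigma(X,Z)+\sigma(X,[Y,Z])+Z\sigma(X,Y)\\
=\sigma([X,Y],Z)+d\sigma(X,Y,Z).
\end{multline*}
Hence the bracket lies in $L_x$ if and only if $d\sigma(X,Y,Z)_x=0$ for all $Z$.
\end{proof}

\section{The twistor space of a surface with a linear connection}

Let $M$ be a $2$-dimensional manifold and $\cP\to M$ the bundle with fibres
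$P(T_pM)$. A linear connection $\nabla$ on $M$, possibly with torsion, splits
the tangent space of $\cP$ at a point $(I,J)$ over $p$ as
$$
\cH\oplus\cV^+\oplus\cV^-,\qquad \cH\cong T_pM,\quad \cV^+=T_IG^+(T_pM),\quad
\cV^-=T_JG^-(T_pM).
$$
A form on one summand will be extended by zero on the other two. The
generalized almost complex structures $\cI$ and $\cJ$ of \cite{DM2} are the
direct sums of the structures in the rows of the following table, where $\cK$
and $\omega_\pm$ act as in Example 1:
$$
\begin{array}{c|ccc}
 & \cH & \cV^+ & \cV^-\\ \hline
\cI & I & \cK & \omega_-\\
\cJ & J & \omega_+ & \cK
\end{array}
$$
The last two columns restate formula (2) of \cite{DM2}, because
$\imath_U\omega_\pm=-h(U,\cdot)\circ\cK$. Each column is a generalized K\"ahler
pair, so $\{\cI,\cJ\}$ is an almost generalized K\"ahler structure on $\cP$.

\smallskip

{\it Notation}. Fix $p\in M$. Take a coframe $\eta_1,\eta_2$ near $p$ whose
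connection forms, defined by $\nabla\eta_j=\sum_k\Gamma_{jk}\otimes\eta_k$,
vanish at $p$. (Multiply an arbitrary coframe, with connection matrix
$\Gamma'$, by a matrix function $a$ such that $a(p)=Id$ and
$da_p=-\Gamma'_p$.) With $\nu=\eta_1\wedge\eta_2$, write
$$
(d\Gamma_{jk})_p=r_{jk}\,\nu_p .
$$
Then $(r_{jk})\nu_p$ is the curvature matrix of $T^*M$ at $p$. Thus the
curvature of $\nabla$ vanishes at $p$ if and only if all $r_{jk}$ are zero.

By Example 2, the coframe gives fibre coordinates $z,w$ on $\cP$. We identify
forms on $M$ with their pull-backs to $\cP$ and put
\begin{equation}\label{forms}
\begin{aligned}
\theta&=\eta_1+z\eta_2,\\
\zeta&=dz+\Gamma_{12}+z(\Gamma_{22}-\Gamma_{11})-z^2\Gamma_{21},\\
\tau&=dw+w(\Gamma_{11}+\Gamma_{22}).
\end{aligned}
\end{equation}

\begin{prop}\label{eigen}
We have $\omega_+=if_+(z)\,\zeta\wedge\bar\zeta$,
$\ \omega_-=if_-(w)\,\tau\wedge\bar\tau$ and
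$$
L_{\cI}=L(\ker\theta\cap\ker\zeta,\ -i\omega_-),\qquad
L_{\cJ}=L(\ker\tau,\ w\nu-i\omega_+).
$$
\end{prop}

\begin{proof}
A curve $(I_t,J_t)$ in $\cP$ is horizontal when $I_t$ and $J_t$ are parallel
along its projection. By \eqref{plane}, this means that the line $\C\theta$ and
the $2$-form $w\nu$ are parallel. Along any curve in $\cP$,
$$
\nabla\theta=(\Gamma_{11}+z\Gamma_{21})\otimes\theta+\zeta\otimes\eta_2,\qquad
\nabla(w\nu)=\tau\otimes\nu .
$$
Hence $\zeta$ and $\tau$ vanish on $\cH$. On vertical vectors they agree with
$dz$ and $dw$, so they are the extensions by zero of $dz|\cV^+$ and $dw|\cV^-$.
The formulas for $\omega_\pm$ now follow from \eqref{area}.

By \eqref{plane}, Example 1 and Lemma~\ref{type}, the $i$-eigenspaces of the
entries of the table are
$$
\begin{array}{c|ccc}
 & \cH & \cV^+ & \cV^-\\ \hline
\cI & L(\ker\theta,0) & L(\ker\zeta,0) & L((\cV^-)^{\C},-i\omega_-)\\
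\cJ & L(\cH^{\C},w\nu) & L((\cV^+)^{\C},-i\omega_+) & L(\ker\tau,0)
\end{array}
$$
where each kernel is taken in the corresponding complexified summand. Add up
the rows by means of \eqref{sum}.
\end{proof}

\begin{prop}\label{structure}
Put $q(z)=r_{12}+(r_{22}-r_{11})z-r_{21}z^2$ and $s=r_{11}+r_{22}$. At every
point of the fibre over $p$ we have $\zeta=dz$, $\tau=dw$ and
\begin{align*}
d\zeta&=q\,\nu, & d\omega_+&=if_+\,\nu\wedge(q\bar\zeta-\bar q\zeta),\\
d\tau&=sw\,\nu, & d\omega_-&=if_-\,s\,\nu\wedge(w\bar\tau-\bar w\tau).
\end{align*}
\end{prop}

\begin{proof}
The formulas for $\zeta,\tau,d\zeta,d\tau$ follow from \eqref{forms}, since the
$\Gamma_{jk}$ vanish at $p$. At the points in question $df_+$ is a combination
of $\zeta$ and $\bar\zeta$, so
$d\omega_+=if_+(d\zeta\wedge\bar\zeta-\zeta\wedge d\bar\zeta)$. The same applies
to $\omega_-$.
\end{proof}

We can now prove the theorem. Its last assertion, for torsion-free $\nabla$, is
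\cite[Theorem 1]{DM2}. Flatness means the vanishing of the curvature.

\begin{tw}\label{main}
Let $\nabla$ be any linear connection on a $2$-dimensional manifold $M$, and let
$\cI,\cJ$ be the structures it defines on $\cP$. Then:
\begin{enumerate}
\item[$(i)$] $\cI$ is integrable.
\item[$(ii)$] $\cJ$ is integrable if and only if $\nabla$ is flat.
\end{enumerate}
In particular, $\cI$ and $\cJ$ are both integrable if and only if $\nabla$ is
flat.
\end{tw}

\begin{proof}
Let $p\in M$ be arbitrary. We apply Lemma~\ref{criterion} to the bundles of
Proposition~\ref{eigen} at the points of the fibre over $p$, using
Proposition~\ref{structure}.

$(i)$ Here $E=\ker\theta\cap\ker\zeta$. The form $\nu=\theta\wedge\eta_2$
vanishes on $E$, hence so do $d\zeta$ and $d\omega_-$. The same is true of
$d\theta=\zeta\wedge\eta_2+d\eta_1+z\,d\eta_2$, because $d\eta_1$ and $d\eta_2$
are $2$-forms on a surface and so are multiples of $\nu$. Thus the conditions
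of Lemma~\ref{criterion} always hold.

$(ii)$ Here $E=\ker\tau$, and $\eta_1,\eta_2,\zeta,\bar\zeta,\bar\tau$ restrict
to a basis of $E^*$. Since $d\nu=0$, the form $d(w\nu)=\tau\wedge\nu$ vanishes
on $E$. Therefore, on $E$,
$$
d\tau=sw\,\nu,\qquad
d(w\nu-i\omega_+)=f_+\,\nu\wedge(q\bar\zeta-\bar q\zeta).
$$
As $w\neq0$ and $f_+\neq0$, these two forms vanish on $E$ if and only if $s=0$
and $q(z)=0$. On the fibre, $z$ ranges over a non-empty open subset of $\C$. So
the conditions of Lemma~\ref{criterion} hold on the whole fibre if and only if
$s=0$ and the polynomial $q$ is zero, that is,
$$
r_{11}+r_{22}=r_{22}-r_{11}=r_{12}=r_{21}=0.
$$
This says precisely that the curvature vanishes at $p$.
\end{proof}

\noindent{\bf Remarks}. 1. Since torsion is allowed, every global coframe on a
surface gives a generalized K\"ahler structure on $\cP$: take the connection
for which the coframe is parallel.

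\smallskip

2. Statement $(i)$ differs from Proposition 2$(i)$ in the arXiv version of
\cite{DM2}, by which the integrability of $\cI$ would restrict the curvature.
In the notation of that paper, a component of the Nijenhuis tensor of $\cI$ is
recorded there as $-\cJ\gamma_A^h+\gamma_{IA}^h$, whereas the brackets computed
there give $-\cI\gamma_A^h+\gamma_{IA}^h$. Now $\gamma_A=c\,\imath_X\nu$, where
$X$ is the vector part of $A$ and $c$ does not depend on $A$. So the corrected
expression vanishes, in view of the identity $\nu(X,IY)+\nu(IX,Y)=0$. The
statement of the main theorem of \cite{DM2} is not affected.

\end{document}
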